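\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\DeclareMathOperator{\Pf}{Pf}
\DeclareMathOperator{\sgn}{sgn}
\newcommand{\R}{\mathbb R}
\newcommand{\ep}{\varepsilon}
\newcommand{\sd}{\mathbin{\triangle}}

\begin{document}

\title{Regular Line Solitons of the BKP Equation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Chang constructed regular line solitons of the BKP equation from the totally non-negative Grassmannian. We prove the converse for positive spectral parameters satisfying an explicit genericity condition: a point of the real Grassmannian gives a regular soliton only if it is totally non-negative. The condition cannot be dropped. For arbitrary positive parameters, regularity under five flows of the BKP hierarchy forces total non-negativity, and regularity under four flows need not. For the general Pfaffian solitons with $M$ real parameters, we determine for every choice of parameters the least number of flows under which regularity forces all principal Pfaffians to be non-negative. This number is $M-1$ or $M$.
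\end{abstract}

\section{Introduction}

The BKP equation \cite{djkm}
\begin{equation}\label{bkp}
(9\phi_t-5\phi_{xxy}+\phi_{xxxxx}-15\phi_x\phi_y+15\phi_x\phi_{xxx}+15\phi_x^3)_x-5\phi_{yy}=0
\end{equation}
is solved by $\phi=2(\ln|\tau|)_x$ whenever $\tau$ satisfies the Hirota equation
\[
(D_x^6-5D_x^3D_y-5D_y^2+9D_xD_t)\,\tau\circ\tau=0 .
\]
Its soliton $\tau$-functions are Pfaffians \cite{hi}, which expand into finite sums of exponentials. Such a sum has no zero if its coefficients have one sign. We ask when the converse holds.

For the KP-II equation, line solitons and their resonances are described by the real Grassmannian \cite{kw2}. Kodama and Williams proved that, for generic spectral parameters, a KP soliton is regular exactly when it comes from the totally non-negative part \cite[Theorem 12.1]{kw1}. Their proof uses the Deodhar decomposition and the contour plots of the phases $\kappa x+\kappa^2y+\kappa^3t$.

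We recall the two families of BKP solitons to be studied. Let $p_1,\dots,p_M$ be real, with $0<|p_1|<\dots<|p_M|$. (The papers cited below list the parameters in the opposite order.) For $J\subset[M]=\{1,\dots,M\}$ put
\[
\theta_i=\sum_{k=1}^{r}p_i^{2k-1}t_{2k-1},\qquad E_J=\exp\sum_{i\in J}\theta_i,
\]
\[
\kappa_{ij}=\frac{p_j-p_i}{p_j+p_i},\qquad K_J=\prod_{i<j,\ i,j\in J}\kappa_{ij}>0 .
\]
Here $t_1=x$, $t_3=y$, $t_5=t$, and $t_7,t_9,\dots$ are the higher times of the BKP hierarchy. A $\tau$-function is called \emph{$r$-regular} if it has no zero for $(t_1,t_3,\dots,t_{2r-1})\in\R^r$. It is called \emph{regular} if it is $3$-regular, which is the case relevant to (\ref{bkp}).

\begin{itemize}
\item Let the $p_i$ have one sign, and let $A$ be a real $N\times M$ matrix of rank $N$ with maximal minors $\Delta_J$. Chang \cite{ch1} obtained the $\tau$-function
\begin{equation}\label{tauA}
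\tau_A=\sum_{|J|=N}\Delta_J\,K_J\,E_J .
\end{equation}
It is regular if $A$ is \emph{totally non-negative}, that is, if all non-zero $\Delta_J$ have the same sign. The necessity of this condition is asserted in \cite{ch1} without proof. Reversing all times changes the sign of every $p_i$, so we always take $p_i>0$ in (\ref{tauA}).

\item For parameters of any signs and a real skew-symmetric $M\times M$ matrix $C$, one has the $\tau$-function
\begin{equation}\label{tauC}
\tau_C=\sum_{|J|\ \mathrm{even}}\Pf(C_J)\,K_J\,E_J ,\qquad \Pf(C_\emptyset)=1 .
\end{equation}
It is regular if all the principal Pfaffians $\Pf(C_J)$ are non-negative \cite{ch2,ch3}. Huang, Han and Li \cite[Proposition 3.7, Example 3.8]{hhl} recently showed that positivity of $\tau_C$ under $M$ flows implies this condition. They also showed that positivity under three flows does not imply it, for $M=4$ and parameters near $(1,2,3,4)$.
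\end{itemize}

The two families turn out to behave very differently. In section 2 we prove that for (\ref{tauA}) regularity is equivalent to total non-negativity, for all $N$ and $M$ and generic parameters. In section 3 we remove the genericity: five flows always suffice, and a three-soliton solution shows that four do not. Section 4 gives the exact number of flows needed for (\ref{tauC}), for every choice of parameters. In particular, necessity fails for the equation (\ref{bkp}) at all parameters once $M\ge5$. Section 5 contains some remarks, and a determinant identity is proved in the appendix.

\section{Regular Multi-Line Solitons}

In this section $0<p_1<\dots<p_M$. The $[i,j]$-soliton has the wave vector
\[
\mathbf k_{ij}=(p_j-p_i,\ p_j^3-p_i^3,\ p_j^5-p_i^5).
\]
Two disjoint pairs of indices \emph{cross} if exactly one index of the second lies between the indices of the first. We call $p$ \emph{generic} if the wave vectors of three disjoint pairs are linearly independent whenever one of the pairs crosses the other two. Each of these finitely many conditions excludes a proper algebraic hypersurface, because the determinant reduces to a generalized Vandermonde determinant when one parameter of each pair is set to zero.

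\begin{theorem}\label{th1}
Suppose that $p$ is generic or that $\min(N,M-N)\le2$. The following are equivalent.
\begin{enumerate}
\item[(i)] $A$ is totally non-negative.
\item[(ii)] $\tau_A$ is regular.
\item[(iii)] For an unbounded set of times $t$, $\tau_A$ has no zero in the $xy$-plane.
\end{enumerate}
\end{theorem}

As in \cite{kw1}, we show that the signs of the dominant exponentials at $t\ll0$ control the signs of all minors. We do this by induction on $M$, using only the convexity of the phases.

\subsection*{Dominant bases}

Consider points $P_i=(\alpha_i,\beta_i,\gamma_i)\in\R^3$, $i\in[M]$, such that for increasing indices
\begin{equation}\label{cheb}
\alpha_i<\alpha_j,\qquad \det(1,\alpha_n,\beta_n)_{n=i,j,k}>0,\qquad
\det(1,\alpha_n,\beta_n,\gamma_n)_{n=i,j,k,l}>0 .
\end{equation}
Generalized Vandermonde determinants are positive, so this holds for $P_i=(p_i,p_i^3,p_i^5)$. For $z=(x,y)$ define
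\[
\psi_i(z)=\alpha_ix+\beta_iy-\gamma_i,\qquad \ell_{ij}=\{z:\psi_i(z)=\psi_j(z)\},\qquad
\sigma_{ij}=\frac{\beta_j-\beta_i}{\alpha_j-\alpha_i}.
\]
We need three consequences of (\ref{cheb}). First, different pairs give different lines $\ell_{ij}$, since any four or fewer of the $P_i$ are affinely independent. Second, by convexity, $\sigma_{ij}$ is strictly increasing in each index. Third, for $w=(\psi_1(z),\dots,\psi_M(z))$, any $\nu\in\R$ and any $i<j<k<l$,
\begin{equation}\label{forb}
w_i\le\nu,\quad w_j\ge\nu,\quad w_k\le\nu,\quad w_l\ge\nu\qquad\mbox{cannot all hold.}
\end{equation}
Indeed $\det(1,\alpha_n,\beta_n,w_n-\nu)=-\det(1,\alpha_n,\beta_n,\gamma_n)<0$, whereas these inequalities make its expansion along the last column non-negative. Notice that (\ref{forb}) remains true if $w_1$ is increased, and that it allows at most three entries of $w$ to be equal.

Let $v_1,\dots,v_M$ be the columns of $A$. A \emph{basis} is a set $B$ with $\Delta_B\ne0$. For $w\in\R^M$ it is \emph{$w$-maximal} if it maximizes the weight $\sum_{i\in B}w_i$ among bases. Let $L_1,\dots,L_s\subset[M]$ be the \emph{levels} on which $w$ takes its values $\nu_1>\dots>\nu_s$, and let $V_k$ be the span of the columns in $L_1\cup\dots\cup L_k$, with $V_0=0$. The weight of $B$ equals
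\[
N\nu_s+\sum_{k<s}(\nu_k-\nu_{k+1})\,|B\cap(L_1\cup\dots\cup L_k)| .
\]
Hence $B$ is $w$-maximal exactly when the columns in $B\cap L_k$ form a basis of $V_k/V_{k-1}$ for every $k$. We call such a subset of $L_k$ a \emph{choice} in $L_k$. Choices in different levels can be combined freely.

A point $z$ is \emph{ordinary} if it lies on none of the lines $\ell_{ij}$. There the $\psi(z)$-maximal basis is unique, and we call it \emph{dominant} at $z$. It is found by the greedy rule: list the columns by decreasing $\psi_i(z)$, and keep those which are independent of the earlier ones.

Write $(e,f)$ for the set of integers strictly between $e$ and $f$, and $B-e+f$ for $(B\setminus\{e\})\cup\{f\}$. For a basis $B$, $e\in B$ and $f\notin B$, Cramer's rule gives
\begin{equation}\label{cramer}
\Delta_{B-e+f}/\Delta_B=(-1)^{|B\cap(e,f)|}\,a_{ef},
\end{equation}
where $a_{ef}$ is the coefficient of $v_e$ in the expansion of $v_f$ in the basis $B$. If $B$ is $w$-maximal and $e,f\in L_k$, then $a_{ef}$ can be computed in $V_k/V_{k-1}$. So it depends only on $e$, $f$ and $B\cap L_k$.

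\begin{proposition}\label{test}
Assume (\ref{cheb}) and at least one of the following:
\begin{enumerate}
\item[(a)] the lines of three disjoint pairs, one of which crosses the other two, never have a common point;
\item[(b)] $\min(N,M-N)\le2$.
\end{enumerate}
If the dominant basis at every ordinary point has a positive minor, then $\Delta_J\ge0$ for all $J$.
\end{proposition}

The proof consists of two lemmas. The first passes the hypothesis to a smaller matrix, and the second recovers $A$ from two smaller matrices.

\subsection*{Removing the first column}

Suppose that the index $1$ belongs to some but not all bases. At an ordinary point $z$, apply the greedy rule to $v_2,\dots,v_M$. Let $B^-(z)$ be the resulting basis, and let $b(z)\in B^-(z)$ be the index at which the span first contains $v_1$. Put
\[
B^+(z)=B^-(z)-b(z)+1 .
\]
If $v_1$ is inserted in the list anywhere before $v_{b(z)}$, the greedy rule gives $B^+(z)$. If it is inserted later, the rule gives $B^-(z)$. Define on the whole plane
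\[
\lambda(z)=\max_S\min_{i\in S}\psi_i(z),\qquad h(z)=\lambda(z)-\psi_1(z),
\]
where $S$ runs over the subsets of $\{2,\dots,M\}$ whose columns have $v_1$ in their span. These functions are continuous, and $\lambda(z)=\psi_{b(z)}(z)$ at ordinary points. Therefore
\begin{equation}\label{dom}
B^+\mbox{ is dominant where }h<0,\qquad B^-\mbox{ is dominant where }h>0 .
\end{equation}

\begin{lemma}\label{contr}
Under the hypotheses of Proposition \ref{test}, $\Delta_{B^+(z)}>0$ at every ordinary point $z$.
\end{lemma}

\begin{proof}
Suppose not, and let $Z$ be the closure of the set of ordinary points with $\Delta_{B^+}<0$. It is a finite union of closed chambers of the arrangement of the lines $\ell_{ij}$. On each of them $h$ is affine, and $h\ge0$ by (\ref{dom}). So $h$ attains its minimum $h_0\ge0$ on $Z$ at some point $z_0=(x_0,y_0)$. We work in a small disc about $z_0$ and show that $\Delta_{B^+}>0$ at all its ordinary points, which is a contradiction. A ray from $z_0$ is called \emph{upper} if $y>y_0$ on it, and \emph{lower} if $y<y_0$. No line $\ell_{ij}$ is horizontal.

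\medskip\noindent\emph{Step 1: the levels at $z_0$.}
Let $w=(\lambda(z_0),\psi_2(z_0),\dots,\psi_M(z_0))$. Since $h_0\ge0$, it satisfies (\ref{forb}). Both $B^\pm(z)$ are maximal for the weight $(\lambda(z),\psi_2(z),\dots,\psi_M(z))$, so by continuity they are $w$-maximal in the disc. Hence the level $U$ of $w$ that contains $1$ also contains $b(z)$, and
\[
U=\{1,b_0\}\qquad\mbox{or}\qquad U=\{1,b_0,b_1\},\quad b_0<b_1 .
\]
In the second case we note two facts. By (\ref{forb}), an index $i\notin U$ has $w_i>w_1$ if $i\in(b_0,b_1)$, and $w_i<w_1$ otherwise. So every other level lies either inside $(b_0,b_1)$ or outside it. Also, the sets $B^\pm(z)\cap U$ depend only on the side of $\ell_{b_0b_1}$ on which $z$ lies, and at most one of them changes across this line, because $U$ has at most three choices.

Let $L\ne U$ be a level with more than one choice. As $|L|\le3$, its choices have size $1$ or $|L|-1$. Thus a choice is specified by a single index, the one taken or the one omitted, ranging over some set $S_L\subset L$. For $B^\pm(z)$ this index $c_L(z)$ maximizes $\psi_c(z)$ over $c\in S_L$ in the first case, and minimizes it in the second. We say that $L$ \emph{straddles} if $S_L$ has elements on both sides of $b_0$. From (\ref{cramer}) and the two facts above,
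\begin{equation}\label{rho}
\rho(z):=\sgn\frac{\Delta_{B^+(z)}}{\Delta_{B^-(z)}}=\rho_0(z)\prod_{L\ \mathrm{straddling}}\sgn\big(c_L(z)-b_0\big).
\end{equation}
Here $\rho_0$ depends only on the sets $B^\pm(z)\cap U$. It is constant if $|U|=2$, and constant on each side of $\ell_{b_0b_1}$ if $|U|=3$.

\medskip\noindent\emph{Step 2: where the factors change sign.}
Let $L$ straddle. The index $c_L(z)$ maximizes or minimizes $\alpha_c(x-x_0)+\beta_c(y-y_0)$, so along a full horizontal line it runs monotonically from one end of $S_L$ to the other. The factor of $L$ in (\ref{rho}) therefore changes sign across exactly one upper ray and exactly one lower ray. Each of them lies on a line $\ell_{cd}$ with $c,d\in L$ and $1<c<b_0<d$. If $|U|=3$, Step 1 also gives $d>b_1$.

On a line $\ell_{cd}$ through $z_0$ we have, for some $b\in U\setminus\{1\}$,
\[
h(z)-h_0=(\alpha_b-\alpha_1)(\sigma_{1b}-\sigma_{cd})(y-y_0).
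\]
For the lines just found, and also for $\ell_{cd}=\ell_{b_0b_1}$, one has $1<c$ and $b\le d$, so that $\sigma_{1b}<\sigma_{cd}$. Consequently every non-constant factor of (\ref{rho}), including $\rho_0$, changes sign across one upper ray, on which $h<h_0$, and one lower ray, on which $h>h_0$. Different factors have different rays, because the lines $\ell_{ij}$ are distinct.

\medskip\noindent\emph{Step 3: the case $h_0>0$.}
Here $B^-$ is dominant in the disc, so $\rho=\sgn\Delta_{B^+}$. By the minimality of $h_0$, $\rho=1$ wherever $h<h_0$. By Step 2 every factor of (\ref{rho}) is then constant. Since $h<h_0$ to the left of $z_0$, we get $\rho=1$ in the whole disc, as required.

\medskip\noindent\emph{Step 4: the case $h_0=0$.}
We first check that $\rho_0$ is constant. Suppose that $|U|=3$ and that $B^+\cap U$ changes across $\ell_{b_0b_1}$. Cross the upper ray of this line. There $h<0$, so $\Delta_{B^+}>0$ on both sides, while $B^-$ and the other factors of (\ref{rho}) do not change. Thus $\rho_0$ does not change. If it is $B^-\cap U$ that changes, the same argument applies on the lower ray. If neither changes, there is nothing to check.

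In the disc, $h$ is positively homogeneous in $z-z_0$, and its linear pieces have positive slopes in $x$. So $\{h<0\}$ is a sector bounded by one upper and one lower ray, each on a line $\ell_{1b}$. Across these two rays the order of $\psi_2,\dots,\psi_M$ does not change, so neither do $B^\pm$, and each of $B^\pm$ is dominant on one side. Hence $\rho=1$ at both edges of the sector. By Step 2, each straddling level causes exactly one sign change of $\rho$ inside the sector. The number of straddling levels is therefore even.

Suppose that there are at least two. Since now $w=\psi(z_0)$, three lines $\ell_{1b_0}$, $\ell_{cd}$, $\ell_{c'd'}$ pass through $z_0$, where the pairs are disjoint and $\{1,b_0\}$ crosses the other two. This contradicts (a). Moreover three levels have more than one choice, so a $w$-maximal basis contains an index of each and omits an index of each. This contradicts (b). So no level straddles, and $\rho=1$ in the disc. By (\ref{dom}) one of $\Delta_{B^\pm}$ is positive at each ordinary point, and hence both are.
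\end{proof}

\subsection*{Recovering all the minors}

Fix a basis $B$ and put $m(e,f)=\Delta_{B-e+f}/\Delta_B$. For $F\subset B$ and $G\subset[M]\setminus B$ with $|F|=|G|$,
\begin{equation}\label{cross}
\frac{\Delta_{(B\setminus F)\cup G}}{\Delta_B}=\sum_{\pi}(-1)^{\mathrm{cr}(\pi)}\prod_{e\in F}m(e,\pi(e)).
\end{equation}
The sum is over the bijections $\pi:F\to G$, and $\mathrm{cr}(\pi)$ is the number of crossings among the pairs $\{e,\pi(e)\}$. This identity is derived in the appendix.

\begin{lemma}\label{glue}
Suppose that some basis contains $1$, that some basis omits $M$, and that $\Delta_J\ge0$ whenever $1\in J$ or $M\notin J$. If the basis with the largest sum of indices has a positive minor, then $\Delta_J\ge0$ for all $J$.
\end{lemma}

\begin{proof}
Otherwise choose $B$ with $\Delta_B<0$ and with the largest possible sum of indices. Then $1\notin B$ and $M\in B$. The ratio (\ref{cross}) is $\le0$ whenever $1\in G$ or $M\in F$.

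The basis $B$ is not maximal for the weight $w_i=i$. So for some $k$ there is a column $v_b$ with $b\ge k$ outside the span of the columns of $B$ of index $\ge k$. Its expansion involves some $v_a$ with $a\in B$, $a<k$. Thus $1<a<b<M$, and $m(a,b)<0$ by the choice of $B$. The sets
\[
X=\{e\in B:m(e,1)\ne0\},\qquad Y=\{f\notin B:m(M,f)\ne0\}
\]
are non-empty, and the entries $m(e,1)$ and $m(M,f)$ occurring in them are negative. We apply (\ref{cross}) three times.
\begin{itemize}
\item If $a\notin X$ and $e\in X$, the exchange $\{a,e\}\to\{1,b\}$ has the single term $\pm m(a,b)m(e,1)$. It must be negative, so $\{1,e\}$ crosses $\{a,b\}$. Thus $a\notin X$ implies $X\subset(a,b)$. In the same way, $b\notin Y$ implies $Y\subset(a,b)$.
\item The exchange $\{a,M\}\to\{1,b\}$ gives
\[
m(a,1)m(M,b)+m(a,b)m(M,1)\le0 .
\]
Both terms are non-negative. Hence $m(M,1)=0$, and $a\notin X$ or $b\notin Y$.
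\item For $e\in X$ and $f\in Y$, the exchange $\{e,M\}\to\{1,f\}$ now has the single term $\pm m(e,1)m(M,f)$. So $\{1,e\}$ crosses $\{f,M\}$, that is, $f<e$.
\end{itemize}
If $a\in X$, then $b\notin Y$ and $Y\subset(a,b)$, contrary to the last item. So $a\notin X$, and likewise $b\notin Y$. Taking $e\in X$ and $f\in Y$, we obtain
\[
1<a<f<e<b<M,\qquad m(a,1)=m(M,1)=m(M,b)=0 .
\]
The exchange $\{a,e,M\}\to\{1,f,b\}$ has only one non-zero term, and this term has three crossings. Its value is $-m(e,1)m(a,b)m(M,f)>0$, a contradiction.
\end{proof}

We also use the dual Grassmannian, as in \cite[Section 3]{ch1}. Taking the orthogonal complement of the rows of $A$, changing the sign of every second column and rescaling, one obtains an $(M-N)\times M$ matrix $A^\perp$ with $\Delta_{[M]\setminus J}(A^\perp)=\Delta_J(A)$.

\begin{proof}[Proof of Proposition \ref{test}]
We use induction on $M$. There is nothing to prove if there is only one basis. The hypotheses (\ref{cheb}), (a) and (b) each pass to the smaller matrices used below. If $1$ or $M$ belongs to all bases or to none, we drop this index and apply the induction hypothesis. So assume that this is not the case.

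The numbers $\Delta_{J\cup\{1\}}$ are the maximal minors of the vectors $v_2,\dots,v_M$ taken modulo $v_1$. The dominant bases of this smaller system are the sets $B^+(z)\setminus\{1\}$. By Lemma \ref{contr} and induction, $\Delta_J\ge0$ whenever $1\in J$.

Next take $A^\perp$ and the points $(-\alpha_i,\beta_i,-\gamma_i)$, and reverse the order of the indices in both. This preserves (\ref{cheb}), (a) and (b). The new phases are $-\psi_i(x,-y)$, so the new dominant bases are the complements of the old ones. The previous paragraph now gives $\Delta_J\ge0$ whenever $M\notin J$.

Finally, the basis with the largest sum of indices is dominant for $y=0$ and $x\gg0$, where $\psi_1<\dots<\psi_M$. Lemma \ref{glue} completes the induction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th1}]
Only (iii)$\Rightarrow$(i) needs proof. Take $P_i=(p_i,p_i^3,p_i^5)$. If three lines $\ell_{ij}$ meet at $(x,y)$, their wave vectors are orthogonal to $(x,y,-1)$. So genericity implies (a).

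Suppose that $A$ has minors of both signs. Apply Proposition \ref{test} to $A$, and to $A$ with one row negated. This gives ordinary points $z,z'$ whose dominant minors have opposite signs. At $(x,y,t)=(sz,-s)$ we have $\theta_i=s\psi_i(z)$, so for large $s$ the sign of $\tau_A$ there is that of the dominant minor at $z$. The same holds for $z'$. Hence $\tau_A$ changes sign in the $xy$-plane for all $t\ll0$.

The complement of the dominant basis of $A^\perp$ at $z$ is the unique basis of $A$ of least weight. It gives the leading term of $\tau_A$ at $(-sz,s)$. So the same argument applied to $A^\perp$ shows that $\tau_A$ changes sign for all $t\gg0$.
\end{proof}

\section{Three-Soliton Solutions and Higher Flows}

We now allow all positive parameters.

\begin{theorem}\label{th2}
\begin{enumerate}
\item[(i)] For all $N$, $M$ and all $0<p_1<\dots<p_M$, the function $\tau_A$ is $5$-regular if and only if $A$ is totally non-negative.
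\item[(ii)] There are $0<p_1<\dots<p_6$ and a $3\times6$ matrix $A$, not totally non-negative, such that $\tau_A$ is $4$-regular. In particular, Theorem \ref{th1} is false without its hypothesis.
\end{enumerate}
\end{theorem}

\begin{proof}[Proof of (i)]
Let $\Gamma_i=(p_i,p_i^3,p_i^5,p_i^7,p_i^9)^T$, and put $P_i=R\,\Gamma_i$ for a real $3\times5$ matrix $R$. The conditions (\ref{cheb}) hold for all $R$ near $[I_3,0]$. Any six of the $\Gamma_i$ are affinely independent, so the differences $\Gamma_j-\Gamma_i$ of three disjoint pairs are linearly independent. The determinant of their images is therefore a non-zero polynomial in $R$. Choose $R$ near $[I_3,0]$ so that none of these determinants vanishes. Then condition (a) holds.

At the times $(t_1,t_3,\dots,t_9)=s(z,-1)R$ we have $\theta_i=s\psi_i(z)$. As in the last proof, Proposition \ref{test} shows that $\tau_A$ takes both signs if the minors do. The converse is clear.
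\end{proof}

\begin{proof}[Proof of (ii)]
Take three solitons whose pairs cross one another:
\[
A=\begin{bmatrix}1&0&0&a_1&0&0\\0&1&0&0&a_2&0\\0&0&1&0&0&a_3\end{bmatrix},\qquad
\xi_k=\theta_{k+3}-\theta_k\quad(k=1,2,3).
\]
A basis has the form $J=\{j_1,j_2,j_3\}$ with $j_k\in\{k,k+3\}$. Put $S=\{k:j_k=k+3\}$. The signs needed to sort $J$ cancel in the product, so $\Delta_JK_J=\prod_{k\in S}a_k\prod_{k<l}\kappa_{j_kj_l}$. Dividing by the term with $S=\emptyset$ gives
\[
\frac{\tau_A}{K_{123}E_{123}}=\sum_{S\subset[3]}\ \prod_{k\in S}c_ke^{\xi_k}\prod_{k<l,\ k,l\in S}(-\omega_{kl}^2),
\]
where
\[
c_k=a_k\prod_{l\in[3],\ l\ne k}\frac{\kappa_{l,k+3}}{\kappa_{lk}},\qquad
\omega_{kl}=\left(\frac{\kappa_{kl}\,\kappa_{k+3,l+3}}{\kappa_{k,l+3}\,\kappa_{l,k+3}}\right)^{1/2}>0 .
\]
Choose the $a_k$ so that
\[
c_1=\frac1{\omega_{12}\omega_{13}},\qquad c_2=-\frac1{\omega_{12}\omega_{23}},\qquad c_3=\frac1{\omega_{13}\omega_{23}} .
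\]
Since $c_2<0$, the matrix $A$ is not totally non-negative. Put $u_0=(\xi_1+\xi_2+\xi_3)/2$ and $u_k=u_0-\xi_k$. Complementary sets $S$ now have equal coefficients, and $\tau_A$ is a positive multiple of
\begin{equation}\label{cosh}
\omega_{12}\omega_{13}\omega_{23}\cosh u_0+\omega_{23}\cosh u_1+\omega_{12}\cosh u_3-\omega_{13}\cosh u_2 .
\end{equation}

For small $\ep>0$ we look for parameters of the form
\[
(p_1,\dots,p_6)=(\ep,\ 2\ep+\ep^3s_1,\ 3\ep,\ 1-\delta,\ 1+\ep^3s_2,\ 1+\delta),\qquad\delta=\sqrt{\ep^3s_3},
\]
such that
\begin{equation}\label{res}
\xi_1+\xi_3=(2-\ep^3s_4)\,\xi_2\qquad\mbox{for all }t_1,t_3,t_5,t_7 .
\end{equation}
This means that
\[
p_4^n+p_6^n-p_1^n-p_3^n-(2-\ep^3s_4)(p_5^n-p_2^n)=0,\qquad n=1,3,5,7 .
\]
The left sides are polynomials in $\ep,s_1,\dots,s_4$ divisible by $\ep^3$. After division, the equations at $\ep=0$ are
\[
\begin{aligned}
2s_1-2s_2+s_4&=0,&\qquad -6s_2+6s_3+s_4&=12,\\
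-10s_2+20s_3+s_4&=0,& -14s_2+42s_3+s_4&=0 .
\end{aligned}
\]
This linear system is non-singular, with solution $(s_1,s_2,s_3,s_4)=(-18,\frac{33}4,\frac32,\frac{105}2)$. By the implicit function theorem the solution persists for small $\ep>0$. Then $0<p_1<\dots<p_6$ and $0<\ep^3s_4<1$.

As $\ep\to0$, the denominators of the $\omega_{kl}^2$ tend to $1$, and
\[
\omega_{12}^2\sim\frac13\cdot\frac\delta2,\qquad\omega_{23}^2\sim\frac15\cdot\frac\delta2,\qquad\omega_{13}^2\sim\frac12\cdot\delta .
\]
Thus $4\omega_{12}\omega_{23}/\omega_{13}^2\to4/\sqrt{15}>1$. Fix $\ep$ so small that
\begin{equation}\label{gap}
2\sqrt{\omega_{12}\omega_{23}}>\omega_{13}.
\end{equation}
By (\ref{res}), $u_2=(1-\ep^3s_4)(u_1+u_3)/2$. Since $\ln\cosh$ is even and convex, it follows that $\cosh u_2\le\sqrt{\cosh u_1\cosh u_3}$. As in \cite[Example 3.8]{hhl}, the negative term is now absorbed by the inequality of arithmetic and geometric means:
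\[
\omega_{23}\cosh u_1+\omega_{12}\cosh u_3\ge2\sqrt{\omega_{12}\omega_{23}\cosh u_1\cosh u_3}>\omega_{13}\cosh u_2 .
\]
So (\ref{cosh}) is positive on $\R^4$.
\end{proof}

For $t_7=0$ this is a regular travelling wave of (\ref{bkp}), since it depends only on $\xi_1$ and $\xi_3$.

\medskip\noindent
\textbf{Example.} Unboundedness is needed in Theorem \ref{th1}(iii). Set $t_7=0$, move the six parameters slightly so that they become generic, and choose the $a_k$ by the same formulas. The functions $u_1,u_3,t$ remain linearly independent, so $u_2=\mu u_1+\mu'u_3+\eta t$. For a small perturbation (\ref{gap}) persists, $0<\mu,\mu'<\frac12$, and $\eta$ is as small as we like. Hence
\[
\cosh u_2\le e^{|\eta t|}\sqrt{\cosh u_1\cosh u_3}\,.
\]
For any prescribed $T$ we thus obtain a solution without singularities for $|t|\le T$. By Theorem \ref{th1}, its $\tau$-function has zeros for all large $|t|$.

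\section{The General Pfaffian Solitons}

We turn to (\ref{tauC}), with $M\ge2$ and parameters $0<|p_1|<\dots<|p_M|$ of arbitrary signs. Let $r(p)$ be the least $r\ge1$ such that, for every real skew-symmetric $C$, the $r$-regularity of $\tau_C$ implies $\Pf(C_J)\ge0$ for all even $J$. Define
\[
\Lambda(p)=\sum_{j=2}^M\left|\frac{p_1}{p_j}\prod_{k\ne1,j}\frac{p_1^2-p_k^2}{p_j^2-p_k^2}\right| .
\]

\begin{theorem}\label{th3}
One has $r(p)=M-1$ if $\Lambda(p)<1$, or if $M$ is even and $(-1)^{M/2}p_1\cdots p_M<0$. In all other cases $r(p)=M$.
\end{theorem}

Call an even set $I\subset[M]$ \emph{visible} for $r$ flows if, at some point of $\R^r$, $E_I>E_J$ for all other even $J$. Otherwise call it \emph{hidden}. The coefficients of $\tau_C$ are tied together by quadratic relations, so it has to be shown that any one of them can be negative while all the others are positive.

\begin{lemma}\label{hid}
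One has $r(p)\le r$ if and only if every even set is visible for $r$ flows.
\end{lemma}

\begin{proof}
If $I$ is visible and $\Pf(C_I)\ne0$, then scaling the times shows that $\tau_C$ somewhere has the sign of $\Pf(C_I)$. Since $\Pf(C_\emptyset)=1$, this proves the ``if'' part.

For the converse we use the Wick relations \cite{dw}. The principal Pfaffians $\zeta_J$ of a skew-symmetric matrix satisfy
\begin{equation}\label{wick}
\sum_{k=1}^l(-1)^k\,\zeta_{J_1\sd\{i_k\}}\,\zeta_{J_2\sd\{i_k\}}=0
\end{equation}
for all odd sets $J_1,J_2$ with symmetric difference $J_1\sd J_2=\{i_1<\dots<i_l\}$. Conversely, if numbers $\zeta_J$ satisfy (\ref{wick}) and $\zeta_\emptyset\ne0$, then the $\zeta_J/\zeta_\emptyset$ are the principal Pfaffians of a skew-symmetric matrix. Indeed, for $J_1=\{\min J\}$ and $J_2=J\setminus J_1$, the relation (\ref{wick}) is the expansion of a Pfaffian along its first row. Notice also that the system (\ref{wick}) is preserved by $\zeta_J\mapsto\zeta_{J\sd F}$ for any even set $F$.

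Let $I$ be hidden, and let $n$ be the even one of $M$ and $M+1$. We start from a factorized matrix of the kind used in \cite[Section 4]{ch2}. Let $Q=(j^k)$ be the $(n-2)\times n$ Vandermonde matrix, all of whose minors are positive. Let $S$ be the skew-symmetric matrix of order $n-2$ with ones above the diagonal, all of whose principal Pfaffians equal $1$. For $H=Q^TSQ$, the minor-summation formula \cite{iw} gives
\[
\Pf(H_J)=\sum_{L\subset[n-2],\ |L|=|J|}\det Q_{L,J}.
\]
This is positive for even $J\ne[n]$, and zero for $J=[n]$. Let $H^\delta$ be the skew-symmetric matrix obtained by decreasing $H_{12}$ by $\delta>0$. Then $\Pf H^\delta=-\delta\Pf(H_{\{3,\dots,n\}})<0$.

Put $F=[n]\setminus I$ and $\zeta_J=\Pf(H^\delta_{J\sd F})$ for even $J\subset[M]$. These numbers satisfy (\ref{wick}). As $\delta\to0$, $\zeta_I$ tends to $0$ from below and all the others have positive limits. So for small $\delta$ we have $\zeta_JK_J>|\zeta_I|K_I$ for all $J\ne I$. Since $I$ is hidden, $E_I\le\max_{J\ne I}E_J$ everywhere. Therefore $\sum_J\zeta_JK_JE_J>0$ on $\R^r$. Dividing by $\zeta_\emptyset$, we obtain an $r$-regular $\tau_C$ with Pfaffians of both signs.
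\end{proof}

The visible sets are found with the following lemma.

\begin{lemma}\label{alt}
Let $m\ge2$ and $0<q_1<\dots<q_m$, and put $d_i=\big(q_i\prod_{j\ne i}|q_i^2-q_j^2|\big)^{-1}$. A polynomial $g$ of degree $\le m-2$ for which the numbers $y_i=(-1)^iq_i\,g(q_i^2)$ satisfy
\begin{equation}\label{pair}
y_i+y_j>0\qquad\mbox{for all }i\ne j
\end{equation}
exists if and only if $d_1>d_2+\dots+d_m$. Every such $g$ has $y_1<0$.
\end{lemma}

\begin{proof}
Put $z_i=q_i^2$. The values of a polynomial of degree $\le m-2$ at these nodes are constrained only by the vanishing of the divided difference $g[z_1,\dots,z_m]$. So the possible vectors $y$ form the hyperplane $\sum d_iy_i=0$.

We claim that $d_k\le\sum_{j\ne k}d_j$ for $k\ge2$. Let $g$ interpolate $f(z)=z^{-1/2}$ at $z_2,\dots,z_m$. Newton's formula gives
\[
g(z_1)=\sum_{k=2}^mf[z_2,\dots,z_k]\prod_{j=2}^{k-1}(z_1-z_j),\qquad
f(z_1)-g(z_1)=f[z_1,\dots,z_m]\prod_{j=2}^m(z_1-z_j).
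\]
A divided difference of $f$ of order $l$ has the sign $(-1)^l$. So all the terms on the right are positive, and $0<g(z_1)<f(z_1)$. The corresponding $y$ has $|y_1|<1$ and $|y_k|=1$ for $k\ge2$. The claim follows from $\sum d_iy_i=0$.

Now let $y$ be any vector of the hyperplane satisfying (\ref{pair}). Exactly one entry $y_k$ is negative, and $y_j>|y_k|$ for $j\ne k$. Hence $d_k>\sum_{j\ne k}d_j$, and the claim forces $k=1$. Conversely, if $d_1>d_2+\dots+d_m$, take $y_1=-(d_2+\dots+d_m)/d_1$ and $y_2=\dots=y_m=1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th3}]
Put $q_i=|p_i|$. With $r$ flows, $\theta_i=p_i\,g(q_i^2)$ for an arbitrary polynomial $g$ of degree $\le r-1$. For an even set $I$, let $\eta_i=\sgn p_i$ if $i\in I$ and $\eta_i=-\sgn p_i$ otherwise. Put $y_i=\eta_iq_i\,g(q_i^2)$. Then
\[
\ln(E_I/E_J)=\sum_{i\in I\sd J}y_i ,
\]
and $I\sd J$ runs over all non-empty even sets. So $I$ is visible exactly when (\ref{pair}) holds for some $g$. Since $g$ may be replaced by $-g$, Lemma \ref{alt} applies to any $r+1$ indices along which $\eta$ alternates.

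\emph{Let $r=M$.} Then $y$ is arbitrary and every set is visible. This is the argument of \cite{hhl}, and it gives $r(p)\le M$.

\emph{Let $r=M-2\ge1$.} Choose $\eta$ alternating along $2,\dots,M$, and choose $\eta_1$ so that $I$ is even. Suppose that (\ref{pair}) holds. Lemma \ref{alt} for $\{2,\dots,M\}$ gives $y_2<0$. If $\eta_1=\eta_2$, then $\eta$ alternates along $\{1,3,4,\dots,M\}$. Otherwise it alternates along $\{1,\dots,M-1\}$. In both cases the lemma gives $y_1<0$, contrary to $y_1+y_2>0$. So $I$ is hidden, and $r(p)\ge M-1$.

\emph{Let $r=M-1$.} The only constraint on $y$ is $\sum(-1)^i\eta_id_iy_i=0$. If $\eta$ does not alternate, this has a solution with all $y_i>0$, and $I$ is visible. If $\eta$ alternates, then by Lemma \ref{alt} the set $I$ is visible exactly when $\Lambda(p)=(d_2+\dots+d_M)/d_1<1$. The two alternating sign vectors correspond to $\{i:(-1)^ip_i>0\}$ and its complement. Both sets are odd, and so do not occur in (\ref{tauC}), exactly when $M$ is even and $(-1)^{M/2}p_1\cdots p_M<0$. Lemma \ref{hid} now gives the result.
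\end{proof}

Taking three flows, we obtain the complete answer for the equation (\ref{bkp}).

\begin{corollary}\label{cor}
Regularity of $\tau_C$ is equivalent to non-negativity of its principal Pfaffians, for all $C$, in exactly the following cases:
\begin{itemize}
\item $M\le3$;
\item $M=4$, and $p_1p_2p_3p_4<0$ or $\Lambda(p)<1$.
\end{itemize}
\end{corollary}

In every remaining case the proof produces two hidden sets. One of them is non-empty, and for it $\zeta_\emptyset>0$ in Lemma \ref{hid}. So the corollary is unchanged if regularity is replaced by the condition $\tau_C>0$ used in \cite{hhl}.

\medskip\noindent
\textbf{Example.} For $p=(1,2,3,4)$ one finds $\Lambda=1+\frac37+\frac1{14}=\frac32$, in agreement with the counterexample of \cite{hhl}. There is no counterexample for $p=(-1,2,3,4)$. Nor is there one for $p=(\ep,2,3,4)$ with small $\ep>0$, since $\Lambda\to0$ as $\ep\to0$.

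\section{Concluding Remarks}

For the Grassmannian solitons (\ref{tauA}), the number of flows needed to detect a negative minor is bounded independently of $N$ and $M$. Three flows suffice for generic parameters, and five is the least number that suffices for all positive parameters. For the Pfaffian solitons (\ref{tauC}), the number is $M-1$ or $M$. Proposition \ref{test} uses the phases only through (\ref{cheb}) and condition (a), so it also applies to other dispersion relations, including that of the KP-II equation.

Some questions are left open. We have not listed the regular $\tau_A$ with minors of both signs at non-generic parameters, and we have not treated (\ref{tauA}) with parameters of mixed signs. Outside the cases of Corollary \ref{cor}, a description of all regular $\tau_C$ is also missing. The constructions above suggest that it will involve inequalities between the sizes of the coefficients, such as (\ref{gap}).

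\section*{Appendix}

Here we derive (\ref{cross}). Express all columns in the basis $B$, and use the coefficients $a_{ef}$ of (\ref{cramer}). Expanding the determinant gives
\[
\frac{\Delta_{(B\setminus F)\cup G}}{\Delta_B}=\sum_\pi(-1)^{\mathrm{inv}(\pi)}\prod_{e\in F}a_{e,\pi(e)} .
\]
Here $\mathrm{inv}(\pi)$ counts the inversions of the sequence obtained from the increasing list of $B$ by replacing each $e\in F$ with $\pi(e)$. Substitute $a_{ef}=(-1)^{|B\cap(e,f)|}m(e,f)$.

An element of $B\setminus F$ forms an inversion with $\pi(e)$ exactly when it lies in $(e,\pi(e))$, so its two contributions to the sign cancel. Two elements $e,e'\in F$, with images $f,f'$, contribute
\[
\sgn[(e-e')(f-f')]\cdot\sgn[(e'-e)(e'-f)]\cdot\sgn[(e-e')(e-f')].
\]
The three factors record their inversion, whether $e'\in(e,f)$, and whether $e\in(e',f')$. The product equals
\[
\sgn[(e-e')(f-e')]\cdot\sgn[(e-f')(f-f')].
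\]
This is $-1$ exactly when just one of $e',f'$ lies between $e$ and $f$, that is, when the two pairs cross. This proves (\ref{cross}).

\end{document}
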